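\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\es}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}

\title{A short derivation of the effective interface conditions\\ for a porous medium type problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciavolella, David and Poulain proved that a porous medium model of tumour invasion through a thin membrane of low mobility converges, as the membrane shrinks, to a problem with nonlinear Kedem--Katchalsky conditions. We give a short, self-contained proof of their theorem. One energy inequality provides all the \textit{a priori} bounds, the monotonicity of the pressure law gives strong compactness, and the interface term comes from an integration by parts over the whole domain. The argument needs no $L^1$ bound on the time derivative, no extension of the solutions into the membrane and no convergence of traces. It applies to every weak solution, without regularity assumptions on the initial data.
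\end{abstract}

\section{Introduction}

Let $u_\es=u_\es(t,x)\ge0$ be the density of a cell population in a cylinder $\Omega\subset\R^3$ with axis $x_3$. A membrane $\Omega_{2,\es}=\Omega\cap\{|x_3|<\es/2\}$ lies between two tissues, $\Omega_{1,\es}=\Omega\cap\{x_3<-\es/2\}$ and $\Omega_{3,\es}=\Omega\cap\{x_3>\es/2\}$. The mobility $\mu_\es$ equals a constant $\mu_{i,\es}>0$ in each $\Omega_{i,\es}$. The cells proliferate at a rate $G$ and move down the gradient of the pressure $p_\es=u_\es^\gamma$, where $\gamma>1$:
\begin{equation}\label{epspb}
\left\{
\begin{aligned}
&\partial_t u_\es-\mu_{i,\es}\nabla\cdot(u_\es\nabla p_\es)=u_\es G(p_\es) &&\text{in }(0,T)\times\Omega_{i,\es},\quad i=1,2,3,\\
&u_\es\text{ and }\mu_\es u_\es\partial_3p_\es\text{ are continuous} &&\text{across }\{x_3=\pm\es/2\},\\
&u_\es=0 &&\text{on }(0,T)\times\partial\Omega.
\end{aligned}
\right.
\end{equation}
As $\es\to0$, the membrane reduces to the surface $\Gamma=\Omega\cap\{x_3=0\}$, and the tissues fill $\tilde\Omega_1=\Omega\cap\{x_3<0\}$ and $\tilde\Omega_3=\Omega\cap\{x_3>0\}$. In the regime
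\begin{equation}\label{mu}
\mu_{1,\es}\to\tilde\mu_1,\qquad \frac{\mu_{2,\es}}{\es}\to\tilde\mu_{1,3},\qquad \mu_{3,\es}\to\tilde\mu_3,\qquad\text{with }\ \tilde\mu_1,\tilde\mu_{1,3},\tilde\mu_3\in(0,\infty),
\end{equation}
the limit density $\tilde u$ and pressure $\tilde p=\tilde u^\gamma$ are governed by the \textit{effective problem}
\begin{equation}\label{effectivepb}
\left\{
\begin{aligned}
&\partial_t\tilde u-\tilde\mu_i\nabla\cdot(\tilde u\nabla\tilde p)=\tilde uG(\tilde p) &&\text{in }(0,T)\times\tilde\Omega_i,\quad i=1,3,\\
&\tilde\mu_1(\tilde u\,\partial_3\tilde p)_{|x_3=0^-}=\tilde\mu_3(\tilde u\,\partial_3\tilde p)_{|x_3=0^+}=\tilde\mu_{1,3}\jump{\Pi(\tilde u)} &&\text{on }(0,T)\times\Gamma,\\
&\tilde u=0 &&\text{on }(0,T)\times\partial\Omega.
\end{aligned}
\right.
\end{equation}
Here
\[
\Pi(u):=\frac{\gamma}{\gamma+1}u^{\gamma+1},\qquad \jump{v}:=v_{|x_3=0^+}-v_{|x_3=0^-}.
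\]
The purpose of this note is to justify this limit by elementary means.

\paragraph{Motivations and previous works.}
System~\eqref{epspb} describes cancer cells crossing the basement membrane. This barrier is far thinner than the tissues around it, so one would like to replace it by a transmission condition. Chaplain, Giverso, Lorenzi and Preziosi \cite{CGLP} obtained such conditions formally, as a nonlinear version of those of Kedem and Katchalsky \cite{KK}. For linear equations, the analysis of thin resistive layers goes back to Sanchez-Palencia \cite{SP}; see also \cite{BCF}, and \cite{NJ,GN} for two-scale methods in heterogeneous layers.

The convergence of \eqref{epspb} to \eqref{effectivepb} is the main theorem of Ciavolella, David and Poulain \cite{CDP}, which is the closest work to ours. Their proof has three main steps. They first differentiate the equation in time and use Kato's inequality to bound $\partial_tu_\es$ in $L^\infty(0,T;L^1(\Omega))$. This calls for a regularization, an analysis of boundary terms on both faces of the membrane, and an assumption on $\Delta (u^0_\es)^{\gamma+1}$. Following \cite{SP}, they then extend the solution from the tissues into the membrane in order to obtain compactness. Finally, they prove strong convergence of the traces on the moving faces, by means of the Aubin--Lions lemma in fractional Sobolev spaces.

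Two recent papers treat related limits. Frenzel and Mielke \cite{FM} stretch the layer to unit width and prove the convergence of gradient structures for nonlinear diffusion on an interval, without reaction. That is a finer question than the convergence of solutions, and for power laws their result concerns diffusion exponents in $[1/2,3/2]$, whereas here the exponent is $\gamma+1>2$. Sha and Wang \cite{SW} study Darcy--Boussinesq convection across a thin layer, again with an extension of the pressure.

Our proof avoids all three steps of \cite{CDP}, thanks to two observations. First, the mobility degenerates but remains bounded from above. The energy inequality therefore bounds the flux in $L^2$ on all of $\Omega$, and with it $\partial_tu_\es$ in $L^2(0,T;H^{-1}(\Omega))$. This suffices for strong convergence. Second, the flux $\mu_\es\nabla\Pi(u_\es)$ is linear in $\Pi(u_\es)$, and the gradient in the membrane can be found by subtraction:
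\begin{equation}\label{idea}
\one_{\Omega_{2,\es}}\partial_3\Pi(u_\es)=\partial_3\Pi(u_\es)-\one_{\Omega\setminus\Omega_{2,\es}}\partial_3\Pi(u_\es).
\end{equation}
The first term on the right tends to the distributional derivative of $\Pi(\tilde u)$ in $\Omega$, and the second to its derivative away from $\Gamma$. These differ exactly by the jump $\jump{\Pi(\tilde u)}$, carried by $\Gamma$.

The individual tools are classical, and our contribution is to combine them into a short proof. The convexity argument for the energy inequality is that of Alt and Luckhaus \cite{AL}. Our multiplier is a Stampacchia truncation of the one which gives the pressure equation in \cite{PQV,CDP}. The compactness step is an elementary case of the nonlinear Aubin--Lions lemmas of \cite{Dub,Mou,ACM}, and we prove it directly. The test functions are a variant of the affine interpolation of \cite{SP,CDP}. The splitting of a derivative into a bulk part and a jump part, which underlies \eqref{idea}, is familiar from the theory of functions of bounded variation \cite{AFP}, and integration by parts is also used to identify interface values of two-scale limits \cite{GN}.

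\paragraph{Outline of the paper.}
Section~\ref{sec:hp} fixes the hypotheses and the notion of solution. The uniform bounds are derived in Section~\ref{sec:apriori}. In Section~\ref{sec:limit} we extract a limit (Subsection~\ref{sub:comp}) and identify its equation (Subsection~\ref{sub:test}). This proves the following statement, which contains \cite[Theorem~1.1]{CDP}. In it, $V$ is the space of functions in $H^1(\Omega\setminus\Gamma)$ that vanish on $\partial\Omega$, and $\Omega_T=(0,T)\times\Omega$.

\begin{thm}[Convergence to the effective problem]\label{thm:main}
Under the assumptions of Section~\ref{sec:hp}, let $(u_\es,p_\es)$ be weak solutions of Problem~\eqref{epspb}. Every sequence $\es\to0$ has a subsequence along which
\begin{gather*}
u_\es\to\tilde u\quad\text{and}\quad p_\es\to\tilde p\quad\text{in }L^q(\Omega_T),\ 1\le q<\infty,\\
\one_{\Omega\setminus\Omega_{2,\es}}\nabla p_\es\rightharpoonup\nabla\tilde p\quad\text{weakly in }L^2(\Omega_T),
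\end{gather*}
where $0\le\tilde u\le u_H$ and $\tilde p=\tilde u^\gamma\in L^2(0,T;V)$. The limit is a weak solution of Problem~\eqref{effectivepb}, that is,
\begin{equation}\label{weaklimit}
\begin{split}
-\int_{\Omega_T}\tilde u\,\partial_tw+\sum_{i=1,3}\tilde\mu_i\int_0^T\!\!\int_{\tilde\Omega_i}\tilde u\nabla\tilde p\cdot\nabla w
&+\tilde\mu_{1,3}\int_0^T\!\!\int_\Gamma\jump{\Pi(\tilde u)}\jump{w}\\
&=\int_{\Omega_T}\tilde uG(\tilde p)w+\int_\Omega\tilde u^0w(0)
\end{split}
\end{equation}
for all $w\in H^1(0,T;V)$ with $w(T)=0$.
\end{thm}

\noindent
Section~\ref{sec:concl} contains some final comments. Appendix~\ref{app}, which is not needed for Theorem~\ref{thm:main}, shows that the limit is unique if $G$ is Lipschitz on $[0,p_H]$. In that case the whole family converges.

\section{Assumptions and notations}\label{sec:hp}

We take $\Omega=\omega\times(-\ell_1,\ell_3)$, with $\omega\subset\R^2$ a bounded Lipschitz domain and $\ell_1,\ell_3>0$. The mobilities obey \eqref{mu}. We only consider $\es$ small, so that $\mu_\es\le C$ in $\Omega$ and $\mu_\es\ge1/C$ outside $\Omega_{2,\es}$. Throughout, $C$ stands for positive constants that do not depend on $\es$.

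The growth rate satisfies, for some homeostatic pressure $p_H>0$,
\begin{equation}\label{AG}\tag{A-G}
G\text{ is continuous and non-increasing on }[0,\infty),\qquad G(0)=G_M>0,\qquad G(p_H)=0.
\end{equation}
For the initial data we require
\begin{equation}\label{Adata}\tag{A-data}
0\le u^0_\es\le u_H:=p_H^{1/\gamma},\qquad u^0_\es\to\tilde u^0\ \text{ in }L^1(\Omega).
\end{equation}
These hypotheses follow from those of \cite{CDP}, where it is also assumed that $G'<0$ and that $\Delta(u^0_\es)^{\gamma+1}\in L^1(\Omega_{i,\es})$.

\medskip\noindent\textbf{Notations.}
We write $m_\es:=\one_{\Omega\setminus\Omega_{2,\es}}$, $(s)_+:=\max\{s,0\}$, and $\tilde\mu:=\tilde\mu_i$ in $\tilde\Omega_i$. The bracket $\langle\cdot,\cdot\rangle$ is the duality pairing that extends the scalar product of $L^2(\Omega)$. For $v\in V$, the gradient $\nabla v$ is taken in $\Omega\setminus\Gamma$ and regarded as a function in $L^2(\Omega)$, and $\jump{v}\in L^2(\Gamma)$ is the difference of the traces from $\tilde\Omega_3$ and from $\tilde\Omega_1$.

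\begin{definition}[Weak solutions]\label{def}
A weak solution of Problem~\eqref{epspb} is a pair $(u_\es,p_\es)$ with $0\le u_\es\in L^\infty(\Omega_T)$ and $p_\es=u_\es^\gamma\in L^2(0,T;H^1_0(\Omega))$, such that
\begin{equation}\label{weakeps}
-\int_{\Omega_T}u_\es\partial_t\psi+\int_{\Omega_T}\mu_\es u_\es\nabla p_\es\cdot\nabla\psi=\int_{\Omega_T}u_\es G(p_\es)\psi+\int_\Omega u^0_\es\psi(0)
\end{equation}
for all $\psi\in H^1(0,T;H^1_0(\Omega))$ with $\psi(T)=0$.
\end{definition}

This is the definition of \cite{CDP}, in which we have spelled out the Dirichlet condition and the sign of the density. No bound uniform in $\es$ is assumed. Existence for fixed $\es$ is a separate question, discussed in the appendix of \cite{CDP}, and plays no role below. Apart from the Arzel\`a--Ascoli theorem, we only use basic facts on $H^1$: the chain rule, the Poincar\'e inequality, Rellich's theorem, and Green's formula.

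\section{A priori estimates}\label{sec:apriori}

All the bounds come from one inequality, used at two truncation levels.

\begin{lemma}[A priori estimates]\label{lem:apriori}
Every weak solution of Problem~\eqref{epspb} satisfies
\begin{itemize}
\item[(i)] $0\le u_\es\le u_H$ and $0\le p_\es\le p_H$,
\item[(ii)] $\int_{\Omega_T}\mu_\es|\nabla p_\es|^2\le C$,
\item[(iii)] $\|\partial_tu_\es\|_{L^2(0,T;H^{-1}(\Omega))}\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
We omit the index $\es$. Equation~\eqref{weakeps} says that, for a.e.\ $t$,
\[
u(t)=u^0+\int_0^tF,\qquad\text{where}\quad F:=\nabla\cdot(\mu u\nabla p)+uG(p)\in L^2(0,T;H^{-1}(\Omega)).
\]
Set $u(t)=u^0$ and $F(t)=0$ for $t<0$. For $k>0$ and $s\ge0$, let
\[
\beta_k(s):=(s^{\gamma-1}-k^{\gamma-1})_+,\qquad B_k(s):=\int_0^s\beta_k\ge0.
\]
Then $\beta_k(u)=(p^{1-1/\gamma}-k^{\gamma-1})_+$ is a Lipschitz function of $p$ that vanishes at $p=0$. Hence $\beta_k(u)\in L^2(0,T;H^1_0(\Omega))$, and
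\[
u\nabla\beta_k(u)=\frac{\gamma-1}{\gamma}\one_{\{u>k\}}\nabla p.
\]
Since $B_k$ is convex, $(u(t)-u(t-h))\,\beta_k(u(t))\ge B_k(u(t))-B_k(u(t-h))$ for $0<h<T$. Integrating over $\Omega_T$ and dividing by $h$, we get
\[
\int_0^T\Big\langle\frac1h\int_{t-h}^tF,\ \beta_k(u(t))\Big\rangle\,dt\ \ge\ \frac1h\int_{T-h}^T\int_\Omega B_k(u)-\int_\Omega B_k(u^0)\ \ge\ -\int_\Omega B_k(u^0).
\]
As $h\to0$, the time averages of $F$ converge to $F$ in $L^2(0,T;H^{-1}(\Omega))$. By the definition of $F$, this gives
\begin{equation}\label{energy}
\frac{\gamma-1}{\gamma}\int_{\Omega_T\cap\{u>k\}}\mu|\nabla p|^2\le\int_\Omega B_k(u^0)+\int_{\Omega_T}uG(p)\beta_k(u).
\end{equation}

\noindent\textbf{(i)} Take $k=u_H$. Then $B_k(u^0)=0$ by \eqref{Adata}, and $G(p)\beta_k(u)\le0$ by \eqref{AG}. Thus $\nabla(p-p_H)_+=0$, and $(p-p_H)_+=0$ by the Poincar\'e inequality.

\smallskip
\noindent\textbf{(ii)} By (i), the right-hand side of \eqref{energy} is at most $|\Omega|\,p_H(1+TG_M)$ for every $k>0$. Let $k\to0$ and recall that $\nabla p=0$ a.e.\ on $\{p=0\}$.

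\smallskip
\noindent\textbf{(iii)} Since $\mu\le C$, (i) and (ii) bound $\mu u\nabla p$ and $uG(p)$ in $L^2(\Omega_T)$. Hence they bound $\partial_tu=F$ in $L^2(0,T;H^{-1}(\Omega))$.
\end{proof}

\section{Limit \texorpdfstring{$\es\to0$}{}}\label{sec:limit}

We first prove the convergences in Theorem~\ref{thm:main}, and then Equation~\eqref{weaklimit}.

\subsection{Monotonicity and compactness}\label{sub:comp}

\begin{lemma}[Compactness]\label{lem:comp}
Given a sequence $\es\to0$, there are a subsequence and a function $0\le\tilde u\le u_H$, with $\tilde p:=\tilde u^\gamma\in L^2(0,T;V)$, such that
\begin{itemize}
\item[(i)] $u_\es\to\tilde u$ and $p_\es\to\tilde p$ a.e.\ and in $L^q(\Omega_T)$, for $1\le q<\infty$,
\item[(ii)] $m_\es\nabla p_\es\rightharpoonup\nabla\tilde p$ weakly in $L^2(\Omega_T)$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{(i).} By Lemma~\ref{lem:apriori}, the maps $t\mapsto u_\es(t)\in H^{-1}(\Omega)$ are uniformly $\frac12$-H\"older continuous. They take values in a fixed ball of $L^2(\Omega)$, which is compact in $H^{-1}(\Omega)$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];H^{-1}(\Omega))$.

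For $\delta>0$, let $\chi_\delta=\chi_\delta(x_3)\in[0,1]$ be smooth, equal to $0$ for $|x_3|\le\delta$ and to $1$ for $|x_3|\ge2\delta$. By Lemma~\ref{lem:apriori},
\begin{equation}\label{cutoff}
\|\chi_\delta\,p_\es\|_{L^2(0,T;H^1_0(\Omega))}\le C_\delta\qquad\text{for }\es<\delta.
\end{equation}
Since $|a-b|^{\gamma+1}\le(a-b)(a^\gamma-b^\gamma)$ for $a,b\ge0$, we obtain, for $\es,\es'<\delta$,
\[
\int_{\Omega_T}|u_\es-u_{\es'}|^{\gamma+1}\le C\delta+\int_{\Omega_T}(u_\es-u_{\es'})\,\chi_\delta\,(p_\es-p_{\es'})\le C\delta+2C_\delta\|u_\es-u_{\es'}\|_{L^2(0,T;H^{-1}(\Omega))}.
\]
Letting $\es,\es'\to0$ and then $\delta\to0$ shows that the subsequence is Cauchy in $L^{\gamma+1}(\Omega_T)$. After a further extraction it converges a.e., and dominated convergence gives (i).

\textit{(ii).} The fields $m_\es\nabla p_\es$ are bounded in $L^2(\Omega_T)$. On any compact subset of $(0,T)\times(\Omega\setminus\Gamma)$ they equal $\nabla p_\es$ for small $\es$, so their only possible weak limit is $\nabla\tilde p$. This proves (ii) and shows that $\tilde p\in L^2(0,T;H^1(\Omega\setminus\Gamma))$. Finally, \eqref{cutoff} gives $\chi_\delta\,\tilde p\in L^2(0,T;H^1_0(\Omega))$ for every $\delta$, so $\tilde p$ vanishes on $\partial\Omega$.
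\end{proof}

Set $\Pi_\es:=\Pi(u_\es)$ and $\tilde\Pi:=\Pi(\tilde u)$. Since $\Pi(u)=\frac{\gamma}{\gamma+1}p^{1+1/\gamma}$ is a $C^1$ function of the bounded pressure, we have $\Pi_\es\in L^2(0,T;H^1_0(\Omega))$ and $\tilde\Pi\in L^2(0,T;V)$, with $\nabla\Pi_\es=u_\es\nabla p_\es$ and $\nabla\tilde\Pi=\tilde u\nabla\tilde p$. Weak convergence in $L^2$ is preserved under multiplication by a uniformly bounded, a.e.\ convergent sequence. Therefore, in $L^2(\Omega_T)$,
\begin{equation}\label{convPi}
\Pi_\es\to\tilde\Pi,\qquad m_\es\nabla\Pi_\es\rightharpoonup\nabla\tilde\Pi,\qquad \mu_\es\nabla\Pi_\es\rightharpoonup\tilde\mu\nabla\tilde\Pi.
\end{equation}
For the last limit we also used that $\|\mu_{2,\es}\nabla\Pi_\es\|_{L^2((0,T)\times\Omega_{2,\es})}\le C\mu_{2,\es}^{1/2}\to0$, by Lemma~\ref{lem:apriori}.

\subsection{Test functions and passage to the limit}\label{sub:test}

Fix $w\in H^1(0,T;V)$ with $w(T)=0$. It can be written as
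\[
w=\psi+\one_{\{x_3>0\}}\,\zeta,\qquad\text{with}\quad\psi,\zeta\in H^1(0,T;H^1_0(\Omega)),\quad\psi(T)=\zeta(T)=0,
\]
and then $\jump{w}=\zeta_{|\Gamma}$. Indeed, let $\psi$ and $\psi+\zeta$ be the even reflections across $\Gamma$ of $w_{|\tilde\Omega_1}$ and $w_{|\tilde\Omega_3}$, respectively, with $x_3$ rescaled on the reflected side if $\ell_1\ne\ell_3$. We now replace the step function by a ramp:
\[
w_\es:=\psi+\theta_\es\zeta,\qquad\theta_\es(x_3):=\min\Big\{1,\Big(\frac{x_3}{\es}+\frac12\Big)_+\Big\},\qquad\theta_\es'=\frac1\es\one_{\Omega_{2,\es}}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:comp}, only \eqref{weaklimit} remains to be shown. The function $w_\es$ is admissible in \eqref{weakeps}, which becomes
\begin{equation}\label{tested}
\begin{split}
-\int_{\Omega_T}u_\es\partial_tw_\es+\int_{\Omega_T}\mu_\es\nabla\Pi_\es\cdot(\nabla\psi+\theta_\es\nabla\zeta)
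&+\frac{\mu_{2,\es}}{\es}\int_0^T\!\!\int_{\Omega_{2,\es}}\zeta\,\partial_3\Pi_\es\\
&=\int_{\Omega_T}u_\es G(p_\es)w_\es+\int_\Omega u^0_\es w_\es(0).
\end{split}
\end{equation}

\noindent\textit{Step 1. Bulk integrals.}
By dominated convergence, $w_\es$, $\partial_tw_\es$ and $\nabla\psi+\theta_\es\nabla\zeta$ tend strongly in $L^2(\Omega_T)$ to $w$, $\partial_tw$ and $\nabla w$, and $w_\es(0)\to w(0)$ in $L^2(\Omega)$. The factors they multiply converge at least weakly in $L^2$, by Lemma~\ref{lem:comp}, \eqref{convPi} and \eqref{Adata}. Hence every term of \eqref{tested} except the third tends to its counterpart in \eqref{weaklimit}.

\smallskip
\noindent\textit{Step 2. Membrane integral.}
We write the integral over the membrane as the integral over $\Omega$ minus the integral over the tissues, as in \eqref{idea}, and integrate the former by parts. Then \eqref{convPi} yields
\begin{align*}
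\int_0^T\!\!\int_{\Omega_{2,\es}}\zeta\,\partial_3\Pi_\es
&=-\int_{\Omega_T}\Pi_\es\,\partial_3\zeta-\int_{\Omega_T}\zeta\,m_\es\partial_3\Pi_\es\\
&\longrightarrow-\sum_{i=1,3}\int_0^T\!\!\int_{\tilde\Omega_i}\big(\tilde\Pi\,\partial_3\zeta+\zeta\,\partial_3\tilde\Pi\big)
=\int_0^T\!\!\int_\Gamma\jump{\tilde\Pi}\,\zeta.
\end{align*}
The last equality is Green's formula in $\tilde\Omega_1$ and $\tilde\Omega_3$, whose outer normals on $\Gamma$ are $e_3$ and $-e_3$. Since $\zeta_{|\Gamma}=\jump{w}$ and $\mu_{2,\es}/\es\to\tilde\mu_{1,3}$, the third term of \eqref{tested} tends to the interface term of \eqref{weaklimit}.
\end{proof}

\begin{remark}[Comparison with the formulation of \cite{CDP}]
Let $\mathcal P_\es$ be the operator that overwrites a function in each half of the membrane by its mirror image from the adjacent tissue. The test functions of \cite{CDP} are products $\varphi(t)v(x)$, where $\varphi$ is $C^1$, $\varphi(T)=0$, and $v$ is a linear combination of functions $\mathcal P_\eta\phi$ with $\phi\in C_c^\infty(\Omega)$ and $\eta>0$ small. Such $v$ lie in $V$, so Theorem~\ref{thm:main} covers them.

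The convergences in \cite{CDP} are stated for $\mathcal P_\es u_\es$, $\mathcal P_\es p_\es$ and $\nabla\mathcal P_\es p_\es$, and they follow from ours, with the same limit. Indeed, $\mathcal P_\es u_\es-u_\es$ and $\mathcal P_\es p_\es-p_\es$ are uniformly bounded and supported in the membrane, so they tend to zero in every $L^q(\Omega_T)$, $q<\infty$. Likewise, $\nabla\mathcal P_\es p_\es-m_\es\nabla p_\es$ is bounded in $L^2(\Omega_T)$ and supported in the membrane, so it tends weakly to zero.
\end{remark}

\begin{remark}
The proof is unchanged for $\omega\subset\R^{d-1}$ with any $d\ge2$. It also allows $\tilde\mu_{1,3}=0$, which corresponds to an impermeable interface.
\end{remark}

\section{Conclusions and perspectives}\label{sec:concl}

The effective interface conditions follow from the energy inequality~\eqref{energy}, the monotonicity of the pressure law and the identity~\eqref{idea}. The $L^1$ bound on $\partial_tu_\es$ and the strong convergence of traces in \cite{CDP} are additional information about the solutions, which we do not recover and which the convergence theorem does not require.

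Since the equation is never differentiated in time, the method may be suited to time-dependent mobilities, such as those produced by enzymatic degradation of the membrane \cite{CGLP}. It gives no rate of convergence. Its constants also depend on $\gamma$, so that a joint limit $\es\to0$, $\gamma\to\infty$ would need further arguments.

\appendix
\section{Uniqueness for the effective problem}\label{app}

We adapt the $H^{-1}$ method of Brezis \cite{Bre} to the space $V$.

\begin{thm}[Uniqueness]
Assume in addition that $G$ is Lipschitz on $[0,p_H]$. Then at most one function $\tilde u$ with $0\le\tilde u\le u_H$ and $\tilde u^\gamma\in L^2(0,T;V)$ satisfies \eqref{weaklimit}. Consequently, the convergences in Theorem~\ref{thm:main} hold as $\es\to0$ without extraction.
\end{thm}

\begin{proof}
By the Poincar\'e and trace inequalities,
\[
a(v,w):=\int_{\Omega\setminus\Gamma}\tilde\mu\nabla v\cdot\nabla w+\tilde\mu_{1,3}\int_\Gamma\jump{v}\jump{w}
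\]
is a scalar product on $V$, equivalent to that of $H^1(\Omega\setminus\Gamma)$. Define $R:V'\to V$ by $a(Rz,v)=\langle z,v\rangle$ for all $v\in V$, and set $\|z\|_*^2:=\langle z,Rz\rangle$.

Write $sG(s^\gamma)=G_Ms+f(s)$, and let $\Lambda$ be the Lipschitz constant of $G$. For $0\le r\le s\le u_H$,
\[
|f(s)-f(r)|\le\Lambda\big(s(s^\gamma-r^\gamma)+(s-r)r^\gamma\big)=\Lambda\,(s^{\gamma+1}-r^{\gamma+1}).
\]
Given two solutions $u$ and $\hat u$, put $z=u-\hat u$ and $\pi=\Pi(u)-\Pi(\hat u)$. Then $|f(u)-f(\hat u)|\le C|\pi|$. Moreover $\pi^2\le\gamma p_H\,z\pi$, because $0\le\Pi'\le\gamma p_H$ on $[0,u_H]$. By \eqref{weaklimit}, $z\in H^1(0,T;V')$, $z(0)=0$, and for a.e.\ $t$,
\[
\langle\partial_tz,v\rangle+a(\pi,v)=\int_\Omega\big(G_Mz+f(u)-f(\hat u)\big)v\qquad\text{for all }v\in V.
\]
The choice $v=Rz$ gives $a(\pi,v)=\int_\Omega z\pi$, and so
\[
\frac12\frac{d}{dt}\|z\|_*^2+\frac{1}{\gamma p_H}\|\pi\|_{L^2(\Omega)}^2\le G_M\|z\|_*^2+C\|\pi\|_{L^2(\Omega)}\|z\|_*.
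\]
Young's inequality and Gronwall's lemma imply $z=0$.
\end{proof}

\end{document}
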